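# A short proof of the Alexandrov–Fenchel inequalities for axisymmetric hypersurfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sheng and Wang proved that the Alexandrov–Fenchel inequalities between total mean curvatures hold for axiconvex $C^{1,1}$ hypersurfaces, with equality only for spheres. Their proof rearranges the hypersurface into a convex one and then applies the classical inequalities. We give a direct proof using only one-variable calculus. It also yields a stronger inequality of Bonnesen type with its equality cases, and the sign-corrected inequalities for general axisymmetric hypersurfaces.

## 1. Introduction

Let $n\ge2$. A *meridian* is a curve $(x,z):[0,L]\to\mathbb R^2$ such that
$$
\dot x=\cos\theta,\qquad \dot z=\sin\theta,\qquad x(0)=x(L)=0,\qquad x>0\ \text{ on }(0,L),
$$
where $\theta$ is Lipschitz. It generates the hypersurface $\Sigma\subset\mathbb R^{n+1}$ parametrized by $(x(s)\omega,z(s))$, $\omega\in\mathbb S^{n-1}$. The area element is $dA=x^{n-1}\,d\omega\,ds$. With respect to the normal $(\sin\theta\,\omega,-\cos\theta)$, the principal curvatures are, almost everywhere,
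$$
\dot\theta\quad(\text{once}),\qquad \frac{\sin\theta}{x}\quad(n-1\text{ times}).
$$

As in [SW], $\Sigma$ is *admissible* if the meridian is injective, $\theta(0)=0$, $\theta(L)=\pi$ and $z(L)>z(0)=0$. It is *axiconvex* if, in addition, $0\le\theta\le\pi$.

Let $H_j=\binom nj^{-1}\sigma_j$ be the normalized $j$-th mean curvature, with $H_0=1$, and put
$$
m_j=\frac1{|\mathbb S^n|}\int_\Sigma H_j\,dA .
$$
Thus $m_j$ is homogeneous of degree $n-j$ under dilations, and $m_j=1$ for the unit sphere.

**Theorem 1** (Sheng–Wang [SW, Theorem 1.2]). *Let $\Sigma$ be axiconvex and $0\le\ell<k\le n-1$. Then $m_\ell,m_k>0$ and*
$$
m_\ell^{1/(n-\ell)}\le m_k^{1/(n-k)}. \tag{1}
$$
*Equality holds if and only if $\Sigma$ is a round sphere.*

### Previous results

For convex bodies, (1) is a classical consequence of the Alexandrov–Fenchel inequality [S, Chapter 7]. Guan and Li [GL] proved it for star-shaped $k$-convex domains.

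Dalphin, Henrot, Masnou and Takahashi [DHMT] proved Theorem 1 for $n=2$. Li, Wan and Zhang [LWZ] proved the case $\ell=0$, $k=n-1$, and Sheng and Wang [SW] proved the general case. All three proofs rearrange the tangent angle to obtain a convex comparison body. The proof in [SW], which is to my knowledge the only one of the full theorem, requires:

- a weighted rearrangement and a reconstruction of the meridian;
- a coarea argument for the $C^{1,1}$ regularity of the new body;
- a new rearrangement inequality for primitives, with its equality case;
- the classical inequalities for convex bodies, with their equality case.

Without symmetry, J. Li and X. Li recently proved the case $(\ell,k)=(n-2,n-1)$ of (1) for smooth embedded $(n-1)$-convex spheres [LL1]. They also proved the version with $|H_1|$ for smooth closed embedded surfaces in $\mathbb R^3$ [LL2]. These results do not contain Theorem 1, in which $H_k$ may change sign and no absolute value is taken.

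### What is new

We prove Theorem 1 in full, including the equality case, without any of the four ingredients above. The proof consists of an integration by parts, a pointwise inequality obtained from the sign of one derivative, and Bernoulli's inequality. It uses no result from the cited works. It gives the following stronger statement.

**Theorem 2.** *Let $\Sigma$ be axiconvex, $0\le\ell<k\le n-1$, and $R=\max x$. Then*
$$
\frac1{n-\ell}\Big(\frac{m_\ell}{R^{\,n-\ell}}-1\Big)\le\frac1{n-k}\Big(\frac{m_k}{R^{\,n-k}}-1\Big). \tag{2}
$$
*Equality holds if and only if $\Sigma$ is a capsule, that is, a round cylinder of height $h\ge0$ closed by two hemispheres.*

For $(\ell,k)=(n-2,n-1)$, for example, (2) reads $m_{n-1}^2-m_{n-2}\ge(m_{n-1}-R)^2$. In Section 3 we observe that the same proof gives the other main results of [SW].

### Credit for the ingredients

The strategy of proving a linear inequality involving the equatorial radius goes back to Bonnesen [B]; see also the appendix of [DHMT]. For convex bodies of revolution such linear inequalities are classical (see Hadwiger [H]), and no novelty is claimed for (2) in the convex case.

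The integration by parts in Step 1 is that of [DHMT, SW], with a different constant of integration that makes the integrand even in $\dot x$. Bounding an integrand below by $w(x)|\dot x|$ is a standard calibration device, familiar from Modica and Mortola [MM]. The folding of the angle in Section 3 comes from [DHMT, SW].

## 2. Proof of Theorems 1 and 2

Both statements are invariant under dilations, so we assume $R=\max x=1$.

### Step 1. Integration by parts

Put $\beta=\frac\pi2-\theta\in[-\frac\pi2,\frac\pi2]$. Then $\dot x=\sin\beta$ and $|\dot z|=\cos\beta$, and the principal curvatures are $-\dot\beta$ and $(\cos\beta)/x$. Define
$$
I_j(\beta)=j\int_0^\beta\cos^{j-1}t\,dt\quad(j\ge1),\qquad I_0=0 .
$$
For $0\le j\le n-1$ we then have, almost everywhere,
$$
nH_j\,x^{n-1}=(n-j)\,x^{n-1-j}\cos^j\beta-x^{n-j}\frac{d}{ds}I_j(\beta). \tag{3}
$$
Integrate the last term by parts. Both factors $x^{n-j}$ and $I_j(\beta)$ are Lipschitz in $s$, and the first vanishes at both endpoints. With $c=|\mathbb S^{n-1}|/(n|\mathbb S^n|)$ we obtain
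$$
\frac{m_j}{n-j}=c\int_0^L f_j(x,\beta)\,ds,
\qquad
f_j(x,\beta):=x^{n-1-j}\big(\cos^j\beta+I_j(\beta)\sin\beta\big). \tag{4}
$$
The two terms in parentheses are even in $\beta$, nonnegative, and never both zero. In particular $m_j>0$.

### Step 2. A pointwise inequality

For $0\le x\le1$ put $\alpha=\arccos x$ and
$$
w(x)=x^{n-1-k}I_k(\alpha)-x^{n-1-\ell}I_\ell(\alpha).
$$
The function $w$ is continuous on $[0,1]$, and $w(1)=0$. For $0<x<1$, the quantity
$$
x^{n-1-j}I_j(\alpha)=x^{n-2}\int_0^\alpha j\Big(\frac{\cos t}{x}\Big)^{j-1}dt
$$
is strictly increasing in $j$, because $\cos t\ge x$ on $[0,\alpha]$. Hence $w>0$ on $(0,1)$.

**Lemma.** *For $0<x\le1$ and $|\beta|\le\frac\pi2$,*
$$
f_k(x,\beta)-f_\ell(x,\beta)\ge w(x)\,|\sin\beta|, \tag{5}
$$
*with equality if and only if $\cos\beta=x$.*

*Proof.* Both sides are even in $\beta$. At $\beta=0$ the claim is $x^{n-1-k}\ge x^{n-1-\ell}$, with equality exactly when $x=1$, and this is clear.

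Let $0<\beta\le\frac\pi2$. When we differentiate $\cos^j\beta/\sin\beta+I_j(\beta)$, the terms $\mp j\cos^{j-1}\beta$ cancel. Therefore
$$
\frac{\partial}{\partial\beta}\,\frac{f_j}{\sin\beta}=-x^{n-1-j}\,\frac{\cos^{j+1}\beta}{\sin^2\beta}. \tag{6}
$$
For fixed $x$, the function $Q(\beta)=(f_k-f_\ell)/\sin\beta$ thus satisfies
$$
Q'(\beta)=\frac{x^{n-1}\cos\beta}{\sin^2\beta}\left[\Big(\frac{\cos\beta}{x}\Big)^{\ell}-\Big(\frac{\cos\beta}{x}\Big)^{k}\right].
$$
This is negative on $(0,\alpha)$ and positive on $(\alpha,\frac\pi2)$.

If $x<1$, then $Q$ attains its minimum only at $\alpha$, and substituting $\cos\alpha=x$ gives $Q(\alpha)=w(x)$.

If $x=1$, then $Q$ is strictly increasing. Moreover, $f_k-f_\ell$ is smooth, even in $\beta$ and zero at $\beta=0$. Hence $Q(\beta)>Q(0+)=0=w(1)$. ∎

### Step 3. Integration along the meridian

Let $W(x)=\int_0^xw$. Along the meridian, $x$ goes from $0$ to $1$ and back to $0$. So the total variation of $W(x(s))$ is at least $2W(1)$. By (4), (5) and $w\ge0$,
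$$
\frac{m_k}{n-k}-\frac{m_\ell}{n-\ell}\ \ge\ c\int_0^Lw(x)\,|\dot x|\,ds\ \ge\ 2c\,W(1). \tag{7}
$$

For a capsule of radius $1$ both inequalities are equalities, since $\cos\beta=x$ and $x$ is first nondecreasing and then nonincreasing. In particular, the unit sphere shows that
$$
2c\,W(1)=\frac1{n-k}-\frac1{n-\ell}.
$$
Thus (7) is inequality (2).

Now put $p=\frac{n-k}{n-\ell}\in(0,1)$. By (2) and Bernoulli's inequality,
$$
m_k\ \ge\ 1+p\,(m_\ell-1)\ \ge\ m_\ell^{\,p}. \tag{8}
$$
This is inequality (1).

### Step 4. Equality

We have seen that capsules give equality in (2), and spheres clearly give equality in (1).

Suppose that equality holds in (2), and hence throughout (7). By the Lemma and continuity, $\cos\beta=x$ on $(0,L)$. That is,
$$
|\dot x|=\sqrt{1-x^2},\qquad |\dot z|=x>0 .
$$
Since $\dot z$ is continuous, $z$ is strictly monotone.

Until $x$ first reaches $1$, the derivative $\dot x$ does not vanish, so it is positive and $\frac d{ds}\arcsin x=1$. The same argument applies from the other endpoint. Hence $L\ge\pi$ and
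$$
x(s)=x(L-s)=\sin s\qquad(0\le s\le\tfrac\pi2).
$$
These two quarter circles already contribute $2W(1)$ to the total variation of $W(x(s))$. So $W(x(s))$ is constant on $[\frac\pi2,L-\frac\pi2]$. As $W$ is strictly increasing, $x\equiv1$ there. Thus $\Sigma$ is a capsule with $h=L-\pi$.

Finally, suppose that equality holds in (1), and hence throughout (8). The first equality shows that $\Sigma$ is a capsule. The second shows that $m_\ell=1$, by strict concavity of $t\mapsto t^p$. In (4), the two hemispheres contribute $1$ to $m_\ell$. On the cylinder the integrand is $f_\ell(1,0)=1$. Hence
$$
1=m_\ell=1+(n-\ell)\,c\,h .
$$
So $h=0$, and $\Sigma$ is a sphere. This completes the proof of Theorems 1 and 2. ∎

**Remark.** Two cases of the Lemma are familiar. For $(\ell,k)=(0,1)$ and $\beta\ge0$ it says
$$
\cos\alpha\le\cos\beta-(\alpha-\beta)\sin\beta,
$$
which is the concavity of the cosine on $[0,\frac\pi2]$. For $(\ell,k)=(0,2)$ it says $(\sin\alpha-|\sin\beta|)^2\ge0$.

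## 3. General meridians and the volume

The same argument needs neither axiconvexity nor admissibility, and it also covers the enclosed volume.

Consider an arbitrary meridian, and regard $\Sigma$ as a parametrized hypersurface. Put $\varepsilon=\operatorname{sgn}(\sin\theta)$, with $\operatorname{sgn}0=0$, and define
$$
\widehat m_{-1}=(n+1)\,c\int_0^Lx^n|\dot z|\,ds,\qquad
\widehat m_0=m_0,\qquad
\widehat m_j=\frac1{|\mathbb S^n|}\int_\Sigma\varepsilon^jH_j\,dA\quad(1\le j\le n-1).
$$
Each $\widehat m_j$ is homogeneous of degree $n-j$ and equals $1$ for the unit sphere.

**Theorem 3.** *For every meridian the numbers $\widehat m_j$ are positive. For $-1\le\ell<k\le n-1$, inequalities (1) and (2) hold with $\widehat m$ in place of $m$. Equality holds in (1) exactly for spheres, and in (2) exactly for capsules.*

For admissible $\Sigma$ and $\ell\ge0$, the assertion about (1) is [SW, Theorem 1.4].

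*Proof.* Put $\beta=\arcsin(\cos\theta)\in[-\frac\pi2,\frac\pi2]$. This function is Lipschitz, because $u\mapsto\arcsin(\cos u)$ is continuous and piecewise linear with slopes $\pm1$. We have
$$
\sin\beta=\dot x,\qquad \cos\beta=|\dot z|=\varepsilon\sin\theta,\qquad -\dot\beta=\varepsilon\dot\theta\quad\text{a.e.}
$$
Where $\sin\theta\neq0$, the last identity is the chain rule. Where $\sin\theta=0$, the function $\beta$ takes an extreme value $\pm\frac\pi2$, so $\dot\beta=0$ at every such interior point of differentiability.

Thus $-\dot\beta$ and $(\cos\beta)/x$ are the principal curvatures multiplied by $\varepsilon$. Hence (3) holds with $\varepsilon^jH_j$ in place of $H_j$ for $j\ge1$, and (4) holds for $\widehat m_j$, $0\le j\le n-1$. Steps 2–4 used axiconvexity only through (4) and the identities $\dot x=\sin\beta$, $|\dot z|=\cos\beta$. They therefore prove the theorem for $\ell\ge0$.

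For $\ell=-1$, take $I_{-1}(\beta)=-\tan\beta$. Then $f_{-1}=x^n\cos\beta$, extended by continuity to $\beta=\pm\frac\pi2$. Formula (4) is now the definition of $\widehat m_{-1}$. This number is positive because $|\dot z|=1$ where $x$ is maximal. Identity (6) holds for $j=-1$, and
$$
w(x)=x^{n-1-k}I_k(\arccos x)+x^{n-1}\sqrt{1-x^2}
$$
is again continuous on $[0,1]$, positive on $(0,1)$ and zero at $1$. The proof of the Lemma and Steps 3–4 now apply without change. ∎

Theorem 3 contains the remaining inequalities of [SW]. Let $\Sigma=\partial\Omega$ be admissible.

**Even orders and absolute values.** For even $j\ge2$ we have $\varepsilon^jH_j=H_j$ almost everywhere, since $H_j$ contains the factor $\sin^{j-1}\theta$. So (1) holds without axiconvexity when $\ell$ and $k$ are both even. Since $\varepsilon^kH_k\le|H_k|$, we also obtain
$$
m_\ell^{1/(n-\ell)}\le\Big(\frac1{|\mathbb S^n|}\int_\Sigma|H_k|\,dA\Big)^{1/(n-k)}
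\qquad(0\le\ell<k\le n-1,\ \ell\text{ even}).
$$
These two statements are [SW, Corollary 1.5].

**Volume.** The divergence theorem gives $|\Omega|=\frac{|\mathbb S^{n-1}|}{n}\big|\int_0^Lx^n\dot z\,ds\big|\le|B^{n+1}|\,\widehat m_{-1}$, where $B^{n+1}$ is the unit ball. Hence
$$
\Big(\frac{|\Omega|}{|B^{n+1}|}\Big)^{1/(n+1)}\le\widehat m_k^{\,1/(n-k)}\qquad(0\le k\le n-1).
$$
If $\Sigma$ is axiconvex, then $\widehat m_k=m_k$ by (4). Together with Theorem 1, this gives [SW, Corollary 1.3] without appeal to the isoperimetric inequality.

In each of these inequalities, equality forces equality in the version of (1) in Theorem 3, so $\Sigma$ is a round sphere. Conversely, round spheres give equality.
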